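# Local uniqueness of bubbling solutions of mean field equations without non-vanishing conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known local uniqueness theorems for bubbling solutions of the mean field equation make two assumptions: the blow-up set is a nondegenerate critical point of a Hamiltonian, and one of two explicit quantities $\ell$, $D$ is nonzero. For data that are real analytic near the blow-up points, and for parameters other than the critical one, we remove the second assumption. We also allow degenerate critical points: the number of bubbling solutions is at most the Milnor number. For smooth data and a nondegenerate critical point, uniqueness holds unless the parameter converges faster than every power of the bubble scale. Examples show that neither analyticity nor the exclusion of the critical parameter can be dropped.

## 1. Introduction

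### 1.1 Setting

Let $(M,g)$ be a closed connected oriented smooth surface of area $1$. Let $G$ be its Green function, with $-\Delta_gG(\cdot,p)=\delta_p-1$ and $\int_MG(\cdot,p)=0$. Let $\mathsf R(x)=\lim_{y\to x}\big(G(x,y)+\frac1{2\pi}\log\operatorname{dist}(x,y)\big)$. We study

$$\Delta_gu+\rho\Big(\frac{he^u}{\int_Mhe^u}-1\Big)=0,\qquad\int_Mu=0,\qquad h=h_*e^{-4\pi\sum_i\alpha_iG(\cdot,p_i)}.\tag{1}$$

Here $\rho>0$, the $p_i$ are finitely many distinct points, $\alpha_i>-1$, and $0<h_*\in C^2(M)$. Solutions belong to $W^{2,p}(M)$ for some $p>1$. With $w=u+\log\rho-\log\int_M he^u$, equation (1) is equivalent to

$$\Delta_gw+he^w=\rho.\tag{2}$$

Fix distinct points $\mathbf q=(q_1,\dots,q_m)$. Put $\beta_j=1+\alpha_i$ if $q_j=p_i$, and $\beta_j=1$ otherwise. Let $J=\{j:\beta_j=1\}$ index the regular points, and let $\rho_*=8\pi\sum_j\beta_j$.

**Standing assumptions.** No $\beta_j$ lies in $\{2,3,\dots\}$, and $h_*$ is $C^\infty$ near each $q_j$.

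We call the data *analytic* if $g$ and $h_*$ are real analytic in a holomorphic coordinate near each $q_j$.

A sequence of solutions *blows up at* $\mathbf q$ if $he^{w_n}dA\rightharpoonup 8\pi\sum_j\beta_j\delta_{q_j}$. Let $\mathcal U_\eta$ be the set of solutions $(\rho,u)$ for which $he^wdA$ is within bounded-Lipschitz distance $\eta$ of this measure, and set

$$\mathcal N_\eta(\rho)=\#\{u:(\rho,u)\in\mathcal U_\eta\}.$$

*Local uniqueness* means that two sequences blowing up at $\mathbf q$ with the same $\rho_n$ coincide for large $n$. Equivalently, $\mathcal N_\eta\le1$ for some $\eta>0$.

The Hamiltonian is the following function of $\xi=(\xi_j)_{j\in J}$, where $\xi_j=q_j$ for $j\notin J$:

$$f(\xi)=\sum_{j\in J}\big(\log h(\xi_j)+4\pi\mathsf R(\xi_j)\big)+4\pi\sum_{i\ne j}\beta_i\beta_jG(\xi_i,\xi_j).$$

We assume that $\mathbf q$ is a critical point of $f$, which is necessary for blow-up. For analytic data its *Milnor number* is $\mu=\dim_{\mathbb C}\mathbb C\{\xi\}/(\nabla f)$, in coordinates centred at $\mathbf q$. Thus $\mu=1$ exactly when $\mathbf q$ is nondegenerate. If $J=\emptyset$, we regard $\mathbf q$ as nondegenerate, with $\mu=1$.

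### 1.2 Previous results

Bartolucci, Jevnikar, Lee and Yang [BJLY, Theorem 1.1] proved local uniqueness when all $q_j$ are regular, $\mathbf q$ is nondegenerate, and

$$\ell(\mathbf q)\ne0,\qquad\text{or}\qquad\ell(\mathbf q)=0\ \text{ and }\ D(\mathbf q)\ne0.\tag{3}$$

Up to positive factors, $\ell$ and $D$ are the coefficients of $\lambda_ne^{-\lambda_n}$ and (when $\ell=0$) of $e^{-\lambda_n}$ in $\rho_n-\rho_*$, where $\lambda_n$ is the height of a bubble. Their proof builds on Chen–Lin [CL] and Lin–Yan [LY].

Singular blow-up points were treated in [BJLY2] and [WZh]. The most general results I know are those of Bartolucci–Yang–Zhang [BYZ] and Wu–Zou [WZo], which allow the same $\beta_j$ as here. They require $\mathbf q$ to be nondegenerate. They also require a condition on the analogues of $\ell$ and $D$:

- $\ell\ne0$ if $\max\beta_j>1$;
- condition (3) if $\max\beta_j=1$;
- $D\neq0$ if $\max\beta_j<1$.

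For the related Gelfand problem, uniqueness can fail at degenerate critical points [BGP].

### 1.3 New results

**Theorem 1.** *Suppose that the data are analytic and $\mu<\infty$. Then there is $\eta>0$ such that*

$$\mathcal N_\eta(\rho^-)+\mathcal N_\eta(\rho^+)\le\mu\qquad\text{whenever }\rho^-<\rho_*<\rho^+.$$

*In particular, if $\mathbf q$ is nondegenerate, two sequences blowing up at $\mathbf q$ with the same $\rho_n\ne\rho_*$ coincide for large $n$. No condition on $\ell$ or $D$ is needed.*

**Theorem 2.** *Let $\mathbf q$ be nondegenerate; the data need not be analytic. There is a continuous curve of solutions $(\rho(\lambda),u_\lambda)$, $\lambda>\lambda_0$, which blows up at $\mathbf q$ as $\lambda\to\infty$, satisfies $\|u_\lambda\|_\infty=2\lambda+O(1)$, and contains $\mathcal U_\eta$ for small $\eta$. The function $\rho(\lambda)$ has an asymptotic expansion to all orders in terms $\lambda^le^{-\gamma\lambda}$. Exactly one of the following holds.*

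1. *$\rho(\lambda)-\rho_*\sim c\lambda^le^{-\gamma\lambda}$ with $c\ne0$ and $\gamma>0$. Then $\rho(\lambda)$ is strictly monotone for large $\lambda$, and local uniqueness holds.*
2. *$\rho(\lambda)-\rho_*=O(e^{-N\lambda})$ for every $N$. If the data are analytic, then $\rho(\lambda)=\rho_*$ for all large $\lambda$.*

Thus local uniqueness holds as soon as one blow-up sequence satisfies $|\rho_n-\rho_*|\ge e^{-N\|u_n\|_\infty}$ for some $N$. Under (3), this inequality follows from the expansion in [BJLY, Theorem 1.3]. So Theorem 2 contains the main theorem of [BJLY] for weights that are smooth near $\mathbf q$.

**Theorem 3.** *In each of the following examples, $\mathbf q$ is nondegenerate and consists of regular points.*

(a) *There are analytic data on a flat torus, with $m=1$, such that $\mathcal N_\eta(\rho_*)=\infty$ for every $\eta$.*

(b) *There is a positive $h\in C^\infty$ on the round sphere, with $m=2$, such that $\mathcal N_\eta(\rho)\to\infty$ as $\rho\to\rho_*$, for every $\eta$.*

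(c) *There are analytic data on the round sphere, with $m=2$, for which $\ell(\mathbf q)=D(\mathbf q)=0$ and alternative 1 of Theorem 2 holds.*

Parts (a) and (b) show that Theorem 1 needs both $\rho\ne\rho_*$ and analyticity. Part (c) gives blow-up branches that are covered here but not by (3). Part (a) is essentially due to Lin and Wang [LW].

The earlier theorems need only finitely many derivatives of $h_*$ near $\mathbf q$, whereas we use all of them. We do not treat blow-up at points with $\beta_j\in\{2,3,\dots\}$.

**Method.** We parametrize all bubbling solutions by matching Cauchy data, a gluing method in the spirit of Baraket–Pacard [BP]. We expand the reduced equations to all orders, without claiming convergence. For analytic data we continue them to complex values of $\lambda$, in a domain so large that the expansion determines the function. This last idea comes from Ilyashenko's proof that limit cycles cannot accumulate on a hyperbolic polycycle [Il].

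## 2. Dulac functions

An *exponential polynomial* with values in a Banach space is a finite sum $\sum v_{\gamma,l}\lambda^le^{-\gamma\lambda}$, with $\gamma\in\mathbb R$ and integers $l\ge0$. A function $F$ defined for large real $\lambda$ is *Dulac* if, for every $N$, it equals an exponential polynomial plus $O(e^{-N\lambda})$. It is *flat* if it is $O(e^{-N\lambda})$ for every $N$. We use four elementary facts.

**(D1)** Sums and bounded multilinear maps preserve Dulac functions. If, for every $N$, $F$ is within $O(e^{-N\lambda})$ of a Dulac function, then $F$ is Dulac. A primitive of a continuous Dulac function is Dulac.

**(D2)** A bounded Dulac function converges exponentially to a limit $F(\infty)$. If $\Theta$ is $C^\infty$ near $F(\infty)$, then $\Theta\circ F$ is Dulac, by Taylor's formula.

**(D3)** A scalar Dulac function is either flat or asymptotic to some $c\lambda^le^{-\gamma\lambda}$ with $c\ne0$.

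**(D4)** If $F$ is Dulac and $F,F''$ are bounded, then $F'$ is Dulac and its expansion is obtained termwise. Indeed, a remainder $r=O(e^{-N\lambda})$ has bounded $r''$, so a difference quotient with step $e^{-N\lambda/2}$ gives $r'=O(e^{-N\lambda/2})$.

Let $A=H^{3/2}(S^1;\mathbb C)$, a Banach algebra whose norm we write as $|\cdot|$. Let $\Lambda$ be the Fourier multiplier $|n|$. For $\operatorname{Re}s\ge0$, the operators $e^{-s\Lambda}$ are contractions of $A$, strongly continuous in $s$. For $v\in A$, the function $t\mapsto e^{-t\Lambda}v$ is Dulac.

**Lemma 4.** *Let $a:[0,\infty)\to A$ be continuous and Dulac. Each of the equations $\pm y'+\Lambda y=a$, understood mode by mode, has a continuous Dulac solution $y:[0,\infty)\to A$.*

*Proof.* For the plus sign take $y(t)=\int_0^te^{-(t-t')\Lambda}a(t')dt'$. For the minus sign choose $n_0$ with $a=O(e^{(n_0-1)t})$. Take $y(t)=\int_t^\infty e^{-(t'-t)\Lambda}a(t')dt'$ on the modes $|n|\ge n_0$, and any solution on the others. By (D1), each Fourier coefficient of $y$ is Dulac.

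Given $N$, write $a=P+O(e^{-Nt})$ with $P$ an exponential polynomial. Choose $n_1$ larger than $n_0$, than $N+1$, and than $|\gamma|+1$ for each exponent $\gamma$ of $P$. On the modes $|n|\ge n_1$ we have $\|e^{-s\Lambda}\|\le e^{-n_1s}$. On these modes, therefore,

$$y(t)=\int_0^\infty e^{-s\Lambda}P(t\mp s)\,ds+O(e^{-Nt}).$$

The integral is an exponential polynomial in $t$, and only finitely many modes remain. ∎

Put

$$\Omega_{\lambda_0,c}=\{\lambda\in\mathbb C:\operatorname{Re}\lambda>\lambda_0,\ |\operatorname{Im}\lambda|<c(\operatorname{Re}\lambda)^{3/2}\}.$$

Let $\mathcal A$ be the ring of germs at $+\infty$ of real-valued Dulac functions that extend to a bounded holomorphic function on some $\Omega_{\lambda_0,c}$.

**Lemma 5.** *The ring $\mathcal A$ is closed under differentiation, and its only flat element is $0$. Hence a nonzero element of $\mathcal A$ has no large real zeros.*

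*Proof.* Let $F\in\mathcal A$. Cauchy's estimates bound $F'$ and $F''$ on $\Omega_{\lambda_1,c/2}$ for large $\lambda_1$. So $F'\in\mathcal A$ by (D4).

Suppose $F$ is flat. For $\operatorname{Re}\zeta\ge0$ we have $\operatorname{Re}\zeta^{3/4}\ge\cos(3\pi/8)|\zeta|^{3/4}$, and $\frac34\cdot\frac32>1$. Hence, for large $\lambda_1$, the map $\zeta\mapsto\lambda_1+\zeta+\zeta^{3/4}$ sends the closed right half-plane into $\Omega_{\lambda_0,c}$. Let $\tilde F$ be the composition of $F$ with this map.

The function $e^{N\zeta}\tilde F(\zeta)$ has exponential type. It is bounded on the imaginary axis and on the positive real axis. By Phragmén–Lindelöf it is bounded in both quadrants. It is therefore bounded by its supremum on the imaginary axis, which is at most $\sup|\tilde F|$. Letting $N\to\infty$ gives $F=0$. The last assertion follows from (D3). ∎

## 3. One bubble

Fix $\beta>0$ with $\beta\notin\{2,3,\dots\}$. Put $(d,\sigma)=(1,1)$ if $\beta=1$, and $(d,\sigma)=(0,\frac12\min\{1,\beta\})$ otherwise. Call the Fourier modes $|n|\le d$ *low* and the others *high*. The standard bubble is

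$$U_T(\zeta)=\log\frac{8\beta^2e^{2\beta T}}{(1+e^{2\beta T}|\zeta|^{2\beta})^2},\qquad\Delta U_T+|\zeta|^{2\beta-2}e^{U_T}=0.$$

On the unit disc write $\zeta=e^{-s+i\theta}$ and $t=T-s$. We regard functions on the disc as $A$-valued functions of $s$ or of $t$. Put $\vartheta(t)=\beta\tanh\beta t$ and $Q=2\vartheta'=2(\beta^2-\vartheta^2)$, so that $|\zeta|^{2\beta}e^{U_T}=Q(t)$. For a given $\kappa=\kappa(s)$, the equation

$$\Delta(U_T+\phi)+|\zeta|^{2\beta-2}e^{U_T+\kappa+\phi}=0\tag{4}$$

becomes $L\phi=-Q\,\mathsf N(\phi)$, where

$$L=\partial_t^2+\partial_\theta^2+Q,\qquad\mathsf N(\phi)(t)=e^{\kappa(T-t)+\phi(t)}-1-\phi(t).$$

### 3.1 Complex values of $T$

Write $x=\operatorname{Re}t$ and $x_+=\max(x,0)$. We treat two cases together, the first for smooth data and the second for analytic data.

- **(S)** $\mathbb H=[0,\infty)$ and $\Sigma=\{|\operatorname{Im}t|<1/\beta\}$.
- **(A)** $\mathbb H=\{\operatorname{Re}s\ge0\}$ and $\Sigma=\{|\operatorname{Im}t|<(1+x_+^2)/\beta\}$.

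In both cases $\overline\Sigma$ contains no pole of $\vartheta$. On $\Sigma$ we have $|\vartheta|\le C$ and $|Q|\le Ce^{-2\beta|x|}$.

Let $\mathcal K$ be the Banach space of continuous $\kappa:\mathbb H\to A$, holomorphic in the interior in case (A), with norm $\sup e^{(d+1)\operatorname{Re}s}|\kappa(s)|$. For $T\in\Sigma$ with $\operatorname{Re}T\ge1$, put $\Sigma_T=\Sigma\cap(T-\mathbb H)$. We work with bounded continuous functions $F:\Sigma_T\to A$, holomorphic in the interior in case (A), and with the norms

$$\|F\|_\gamma=\sup_{\Sigma_T}e^{-\gamma x_+}|F(t)|.$$

In case (S), integrals from $-\infty$ to $t$ and from $t$ to $T$ are horizontal. In case (A), they follow the real axis, joined to the finite endpoints by vertical segments. These paths have two properties:

- the real part is nondecreasing along them;
- a vertical segment at abscissa $x$ has length $O(1+x_+^2)$.

In particular, for each $c>0$, the integral of $e^{-c|\operatorname{Re}t'|}|dt'|$ along them is bounded uniformly in $t$ and $T$.

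### 3.2 A right inverse

We define $\mathcal G$, satisfying $L\mathcal GF=QF$, mode by mode.

For $\nu=|n|>d$, the homogeneous equation has the solutions $y^\pm_\nu=e^{\pm\nu t}(\nu\mp\vartheta)$. Their Wronskian is $2\nu(\nu^2-\beta^2)\ne0$. Set

$$(\mathcal GF)_n=\frac{-1}{2\nu(\nu^2-\beta^2)}\Big(y_\nu^-\int_{-\infty}^ty_\nu^+QF_n+y_\nu^+\int_t^Ty_\nu^-QF_n\Big).$$

Thus the high-mode parts of $\mathcal GF$, $\Lambda\mathcal GF$ and $\partial_t\mathcal GF$ are finite sums of terms

$$\mathsf B\,a_1(t)\int_{-\infty}^te^{-(t-t')\Lambda}(a_2QF)(t')\,dt',\qquad\mathsf B\,a_1(t)\int_t^Te^{-(t'-t)\Lambda}(a_2QF)(t')\,dt',\tag{5}$$

where $\mathsf B$ is a bounded Fourier multiplier and $a_1,a_2$ are polynomials in $\vartheta$.

For the low modes set

$$(\mathcal GF)_n=y_2\int_{-\infty}^ty_1QF_n-y_1\int_{-\infty}^ty_2QF_n.\tag{6}$$

Here $y_1,y_2$ are homogeneous solutions with Wronskian $1$:

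- for $n=0$, take $y_1=\vartheta$ and $y_2=(t\vartheta-1)/\beta^2$;
- for $|n|=\beta=1$, take $y_1=\operatorname{sech}t$ and $y_2=\frac12(\sinh t+t\operatorname{sech}t)$.

In case (A), the scalar integrals are independent of the path by Cauchy's theorem, and they are holomorphic in $t$. Together with the next estimate, this shows that $\mathcal G$ preserves our class of functions.

**Lemma 6.** *With $C$ independent of $T$,*

$$\|\mathcal GF\|_\sigma+\|\Lambda\mathcal GF\|_\sigma+\|\partial_t\mathcal GF\|_\sigma\le C\|F\|_{3\sigma/2}.$$

*Moreover, the low modes satisfy $(\mathcal GF)_n=o(e^{|n|x})$ as $x\to-\infty$.*

*Proof.* Let $\|F\|_{3\sigma/2}=1$. Then $|QF|\le Ce^{-2\beta|x|+3\sigma x_+/2}$, and $2\beta>3\sigma/2$. The exponential operators in (5) are contractions along our paths, so the terms (5) are uniformly bounded.

For $n=0$, the expression (6) and its derivative are $O((1+|x|)e^{2\beta x})$ for $x\le0$ and $O(1+x^2)$ for $x\ge0$.

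For $|n|=\beta=\sigma=1$, use $|y_1|+|y_1'|\le Ce^{-|x|}$ and $|y_2|+|y_2'|\le Ce^{|x|}$. Then (6) and its derivative are $O(e^{2x})$ for $x\le0$ and $O(e^x)$ for $x\ge0$. ∎

### 3.3 The nonlinear problem

**Lemma 7.** *For every $R$ there is $T_R$ with the following property. Let $T\in\Sigma$, $\operatorname{Re}T>T_R$ and $\|\kappa\|_{\mathcal K}<R$, and put $\varepsilon=e^{-\sigma\operatorname{Re}T}$. Then*

$$\phi=-\mathcal G\,\mathsf N(\phi)\tag{7}$$

*has a unique solution with $\|\phi\|_\sigma\le\varepsilon$. The Picard iterates $\phi^{(i)}$ starting from $\phi^{(0)}=0$ satisfy $\sup|\phi-\phi^{(i)}|\le(C_R\varepsilon^{1/2})^{i+1}$. The Cauchy data*

$$\Phi(T,\kappa)=\big(1,\partial_t\big)\big[\phi-2\log(1+e^{-2\beta t})\big]\Big|_{t=T}\in A\times A$$

*are $O(\varepsilon^{1/2})$, holomorphic in $(T,\kappa)$, and real for real data.*

*Proof.* Let $\omega(t)=\varepsilon e^{\sigma x_+}\le1$. Since $2\sigma\le d+1$, we have $|\kappa(T-t)|\le R\omega^2$. If $|\phi|,|\tilde\phi|\le\omega$, then

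$$|\mathsf N(\phi)|\le C_R\omega^2\le C_R\omega^{3/2},\qquad|\mathsf N(\phi)-\mathsf N(\tilde\phi)|\le C_R\omega^{1/2}|\phi-\tilde\phi|.$$

By Lemma 6, $-\mathcal G\mathsf N$ maps the ball $\|\phi\|_\sigma\le\varepsilon$ into the ball of radius $C_R\varepsilon^{3/2}$, with Lipschitz constant $C_R\varepsilon^{1/2}$. This gives existence, uniqueness and the estimates.

We show by induction that $\phi^{(i)}(T-s)$ is holomorphic in $(T,\kappa)$ for each fixed $s$, wherever it is defined. For $T$ near $T_0$, we may use the paths belonging to $T_0$, translated by $T-T_0$. In the variable $s'=T-t'$ these are fixed paths. The integrands are then holomorphic in $(T,\kappa)$ and dominated by a fixed integrable function, which proves the inductive step. Holomorphy passes to the limit $\phi$, and to $\partial_t\phi=-\partial_t\mathcal G\mathsf N(\phi)$.

For real $T$ and $t$ all paths are real, so the iteration preserves reality. ∎

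For real $T$, the solution in case (A) restricts on the real axis to the solution in case (S).

For real data, $\phi$ is bounded and solves (4) on the punctured disc, hence on the disc. By Lemma 6 and the equation, $\phi$ is $H^2$ near the boundary circle.

### 3.4 Expansion to all orders

**Lemma 8.** *Let $T(\lambda)-\lambda/(2\beta)$ be a bounded real Dulac function. Let $\kappa_\lambda$ be a bounded Dulac function with values in $\mathcal K$ (case (S)), whose expansion coefficients are Dulac functions of $s$. Then $\Phi(T(\lambda),\kappa_\lambda)$ is Dulac.*

*Proof.* Write $T=T(\lambda)$. By (D2), every $T^le^{-\gamma T}$ is Dulac in $\lambda$. Hence so is $y(T)$ for every Dulac function $y$.

Let $\mathcal P$ be the set of families $F_\lambda\in C_b((-\infty,T];A)$ with the following properties.

(i) The restriction to $(-\infty,0]$ is a Dulac function of $\lambda$ with values in $C_b((-\infty,0];A)$.

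(ii) For every $N$, the restriction to $[0,T]$ is uniformly within $O(e^{-N\lambda})$ of a finite sum of terms $c(\lambda)a(t)$ and $c(\lambda)a(T-t)$. Here each $c$ is a scalar Dulac function, and each $a:[0,\infty)\to A$ is continuous and Dulac.

If (ii) holds, then $F_\lambda(0)$ and $F_\lambda(T)$ are Dulac. A family that is, for every $N$, uniformly within $O(e^{-N\lambda})$ of a member of $\mathcal P$ belongs to $\mathcal P$.

*Step 1: products preserve (i) and (ii).* This is clear for (i). Families satisfying (ii) grow at most exponentially in $\lambda$, so only the products $a(t)b(T-t)$ need attention. Write $a=P+r$ and $b=\tilde P+\tilde r$, where $P,\tilde P$ are exponential polynomials and $r(t),\tilde r(t)=O(e^{-Nt})$ on $[0,\infty)$. Then

$$a(t)b(T-t)=a(t)\tilde P(T-t)+P(t)\tilde r(T-t)+O(e^{-NT}).$$

Expand $\tilde P(T-t)$ as an exponential polynomial in $t$, and $P(t)$ as one in $T-t$. The coefficients are Dulac in $\lambda$, which gives (ii).

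*Step 2: $\mathcal G$ and $\partial_t\mathcal G$ preserve $\mathcal P$.* First we show that (ii) is preserved by

$$I_+F=\int_0^te^{-(t-t')\Lambda}F\,dt',\qquad I_-F=\int_t^Te^{-(t'-t)\Lambda}F\,dt',\qquad I_0F=\int_0^tF\,dt'.$$

These operators multiply uniform errors by at most $T$. Let $y_\pm$ be Dulac solutions of $\pm y'+\Lambda y=a$, given by Lemma 4. Then

$$I_+[a(t)]=y_+(t)-e^{-t\Lambda}y_+(0),\qquad I_+[a(T-t)]=y_-(T-t)-e^{-t\Lambda}y_-(T).$$

Both satisfy (ii), since $e^{-t\Lambda}v(\lambda)$ does so for every Dulac $v$. The operator $I_-$ is obtained from $I_+$ by the reflection $t\mapsto T-t$. For $I_0$, use primitives.

Now split the integrals in (5) and (6) at $0$. For $t\ge0$, the parts over $(-\infty,0]$ have the form $v(\lambda)$ or $e^{-t\Lambda}v(\lambda)$, with $v$ Dulac by (i). The factors $\vartheta,Q,y_1,y_2,y_1',y_2'$ are Dulac in $t$. So Step 1 gives (ii).

For $t\le0$, the result is a fixed bounded linear function of $F|_{(-\infty,0]}$ and of finitely many vectors $I_-[a_2QF](0)$. This gives (i).

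*Step 3: conclusion.* Let $b:[0,\infty)\to A$ be bounded, continuous and Dulac. Then $b(T-t)\in\mathcal P$. To see (i), note that every nonconstant term $(T-t)^le^{-\gamma(T-t)}$ of the expansion has $\gamma>0$, and that $t^ke^{\gamma t}$ is then bounded for $t\le0$.

It follows that $\kappa_\lambda(T-t)$ and $e^{\kappa_\infty(T-t)}$ lie in $\mathcal P$. If $F\in\mathcal P$ is uniformly exponentially small in $\lambda$, then $e^F\in\mathcal P$ by Step 1 and Taylor's formula. Hence $e^{\kappa_\lambda}=e^{\kappa_\infty}e^{\kappa_\lambda-\kappa_\infty}\in\mathcal P$.

The Picard iterates are uniformly exponentially small, so by induction and Step 2 they all lie in $\mathcal P$. Lemma 7 then gives $\phi\in\mathcal P$. Thus $\partial_t\phi=-\partial_t\mathcal G\mathsf N(\phi)\in\mathcal P$ as well. Evaluate at $t=T$. ∎

## 4. Reduction to finite dimensions

Choose disjoint holomorphic coordinate discs $\{|z|<5\}$ centred at the $q_j$, containing no $p_i$ other than $q_j$. In the $j$-th disc write

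$$g=a_j|dz|^2,\qquad ha_j=|z|^{2\beta_j-2}e^{k_j},\qquad\Delta\psi_j=a_j.$$

The functions $a_j,k_j,\psi_j$ are smooth. For analytic data, we shrink the discs and dilate $z$ so that $a_j^{\pm1},k_j,\psi_j$ extend holomorphically, in the two real coordinates, to the polydisc of radius $5$ in $\mathbb C^2$.

In these coordinates $\mathbf q$ corresponds to $\xi=0$, and $\xi_j=0$ always for $j\notin J$. The parameters range over the following sets.

- In case (S), $\lambda\in\Omega=(\lambda_0,\infty)$, and $\xi$ lies in a small ball $B\subset\mathbb R^{2|J|}$ about $0$. All unknowns are real.
- In case (A), $\lambda\in\Omega=\Omega_{\lambda_0,1}$, and $\xi$ lies in a small ball $B\subset\mathbb C^{2|J|}$ about $0$. All unknowns are complex.

**Proposition 9.** *For small $B$ and large $\lambda_0$, there are $\delta>0$ and maps $E(\lambda,\xi)$, $\varrho(\lambda,\xi)$ on $\Omega\times B$ with the following properties.*

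(a) *$E-\nabla f$ and $\varrho-\rho_*$ are $O(e^{-\delta\operatorname{Re}\lambda})$. In case (S), they are smooth, and all their derivatives obey the same bound. In case (A), they are holomorphic, and they agree with the maps of case (S) for real arguments.*

(b) *If $\xi(\lambda)\to0$ is a real Dulac function, then $E(\lambda,\xi(\lambda))$ and $\varrho(\lambda,\xi(\lambda))$ are Dulac.*

(c) *Each real zero $(\lambda,\xi)$ of $E$ determines a solution $S(\lambda,\xi)=(\varrho(\lambda,\xi),u)$ of (1), depending continuously on $(\lambda,\xi)$, with $\|u\|_\infty=2\lambda+O(1)$. These solutions blow up at $\mathbf q$ as $\lambda\to\infty$ and $\xi\to0$.*

(d) *Given $\lambda_1$ and a ball $B'\subset B$ about $0$, there is $\eta>0$ such that every element of $\mathcal U_\eta$ equals $S(\lambda,\xi)$ for a real zero of $E$ with $\lambda>\lambda_1$ and $\xi\in B'$.*

### 4.1 The matching system

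Let $M_0$ be $M$ with the $m$ discs $\{|z|<1\}$ removed. Let $\chi$ be a cutoff equal to $1$ on each $\{|z|\le2\}$ and supported in the discs $\{|z|<3\}$. Define $\Psi_\xi(z)=z+\chi(z)\xi_j$ in the $j$-th disc, and let $\Psi_\xi$ be the identity elsewhere. Let $\Delta_\xi$ and $h_\xi$ be the pullbacks of $\Delta_g$ and $h$ by $\Psi_\xi$. Their coefficients depend smoothly on $\xi$, and extend holomorphically in $\xi$ in case (A).

Fix $p\in(1,2)$ with $h\in L^p$, and put

$$X=\{W\in W^{2,p}(M_0):\chi W\in H^2\},\qquad Y=\{F\in L^p(M_0):\chi F\in L^2\}.$$

Since $W^{2,p}\subset H^1\cap C^0$, both $\Delta_\xi$ and $W\mapsto h_\xi e^W$ map $X$ to $Y$. Let $\mathcal C_jW=(W,\partial_rW)\in Z:=H^{3/2}\times H^{1/2}$ denote the Cauchy data on the $j$-th unit circle.

Let $d_j$ and $\Phi_j$ be the objects of Section 3 for $\beta=\beta_j$. The unknown is

$$\mathbf x=\big(W,\rho,(\tau_j,b_j,E_j)_{j=1}^m\big).$$

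Its components are as follows:

- $W\in X$;
- $\rho$ and the $\tau_j$ are scalars, with $\tau_1=0$;
- $b_j\in A$ has only modes $|n|>d_j$;
- $E_j$ is a two-component vector, with $E_j=0$ for $j\notin J$.

Write $[F]_\xi(\zeta)$ for $F(\xi_j+\zeta)$ minus its Taylor polynomial of degree $d_j$ at $\zeta=0$. Write $Hb=e^{-s\Lambda}b$ for the harmonic extension of $b$. Define

$$T_j=\frac{\lambda-\tau_j+\log(8\beta_j^2)}{2\beta_j},\qquad\kappa_j=[k_j+\rho\psi_j]_\xi+Hb_j.\tag{8}$$

Substitute $\zeta=e^{-s}(\cos\theta,\sin\theta)$. Taylor's formula shows that $\kappa_j\in\mathcal K$, with smooth dependence on $(\xi,\rho,b_j)$, holomorphic in case (A). If $\tau_j$ is bounded and $\lambda_0$ is large, then $T_j\in\Sigma$ for all $\lambda\in\Omega$, because $3/2<2$.

Consider the system

$$\begin{aligned}\Delta_\xi W&=\rho-e^{-\lambda}h_\xi e^W\quad\text{in }M_0,\\ \mathcal C_jW&=\mathcal C_j\big(\tau_j-4\beta_j\log|\zeta|+\kappa_j-k_j(\xi_j+\zeta)+E_j\cdot\zeta\big)+\Phi_j(T_j,\kappa_j).\end{aligned}\tag{9}$$

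It has the form $\mathcal L_\xi\mathbf x=\mathbf y_\xi+\mathcal R(\lambda,\xi,\mathbf x)$ in $Y\times Z^m$. Here $\mathcal L_\xi$ is linear, $\mathbf y_\xi$ depends only on $\xi$, and

$$\mathcal R=\big(-e^{-\lambda}h_\xi e^W,\ (\Phi_j(T_j,\kappa_j))_j\big).$$

**The operator $\mathcal L_0$ is an isomorphism.** We have

$$\mathcal L_0\mathbf x=\big(\Delta_gW-\rho,\ (\mathcal C_jW-\mathcal C_jW_j)_j\big),\qquad W_j=\tau_j+E_j\cdot\zeta+Hb_j+\rho[\psi_j]_0.$$

For fixed $\rho$, the function $W_j$ runs exactly once through the $H^2$ solutions of $\Delta_gW_j=\rho$ in the unit disc, subject to $W_1(0)=0$.

So inverting $\mathcal L_0$ is a transmission problem with prescribed jumps of Cauchy data. Remove the jumps by adding $H^2$ functions on the discs. What remains is $\Delta_g\tilde W=\rho+\tilde F$ on $M$, with $\tilde W(q_1)$ prescribed, $\tilde F\in L^p$ and $\chi\tilde F\in L^2$. This has exactly one solution: $\rho=-\int\tilde F$, and $\tilde W\in W^{2,p}$ with $\chi\tilde W\in H^2$.

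Hence $\mathcal L_\xi$ is invertible for small $\xi$. Put $\mathbf x^0(\xi)=\mathcal L_\xi^{-1}\mathbf y_\xi$.

### 4.2 Proof of (a), (b) and (c)

**(a)** For real $\xi$, the vector $\mathbf x^0(\xi)$ solves (9) with $\mathcal R$ omitted. Glue $W\circ\Psi_\xi^{-1}$ to the functions in parentheses in (9), with $\zeta=z-\xi_j$. The result $\tilde W$ satisfies $\Delta_g\tilde W=\rho-8\pi\sum\beta_j\delta_{\xi_j}$. Thus $\rho=\rho_*$ and $\tilde W=8\pi\sum\beta_jG(\cdot,\xi_j)+\text{const}$.

For $j\in J$ we have $\nabla_\zeta\kappa_j=0$ at $\zeta=0$, so

$$E_j=\nabla_\zeta\big(\tilde W(\xi_j+\zeta)+4\log|\zeta|+k_j(\xi_j+\zeta)\big)\big|_{\zeta=0}=\nabla_{\xi_j}f(\xi).$$

For the last equality, let $R_j(z,z')=G(z,z')+\frac1{2\pi}\log|z-z'|$. This function is symmetric, and $\log h+4\pi\mathsf R=k_j+4\pi R_j(z,z)$. In case (A), these identities extend holomorphically in $\xi$.

By Lemma 7, $\mathcal R=O(e^{-\delta\operatorname{Re}\lambda})$ on every bounded set of $\mathbf x$, for large $\operatorname{Re}\lambda$. By Cauchy's estimates the same holds for $D_{\mathbf x}\mathcal R$, and in case (S) for all derivatives of $\mathcal R$. Therefore the right side of

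$$\mathbf x=\mathbf x^0(\xi)+\mathcal L_\xi^{-1}\mathcal R(\lambda,\xi,\mathbf x)\tag{10}$$

is a contraction on the unit ball about $\mathbf x^0(\xi)$, with constant $O(e^{-\delta\operatorname{Re}\lambda})$. Let $\mathbf x(\lambda,\xi)$ be the fixed point. Let $E=(E_j)_{j\in J}$ and $\varrho$ be its corresponding components. The implicit function theorem gives (a).

We also record the following consequence of (10).

> **(U)** For every $R$ and all sufficiently large $\lambda$, any solution of (9) with $\|\mathbf x\|\le R$ equals $\mathbf x(\lambda,\xi)$.

**(b)** Put $\xi=\xi(\lambda)$ and iterate (10), starting from $\mathbf x^0(\xi(\lambda))$. By (D2), this starting point and $\mathcal L_{\xi(\lambda)}^{-1}$ are Dulac.

Suppose an iterate is Dulac. Then so is $e^{-\lambda}h_\xi e^W$. The function $\kappa_j$ is also Dulac. Its coefficients are linear combinations of $[\partial^\nu k_j]_0$, $[\partial^\nu\psi_j]_0$ and functions $e^{-s\Lambda}b$, all of which are Dulac in $s$. By Lemma 8, the next iterate is Dulac.

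The $i$-th iterate is within $O(e^{-i\delta\lambda})$ of the fixed point, so (D1) gives (b).

**(c)** At a real zero of $E$, define $w\circ\Psi_\xi=W-\lambda$ on $M_0$, and

$$w(\xi_j+\zeta)=U_{T_j}(\zeta)+\kappa_j+\phi_j-k_j(\xi_j+\zeta)\qquad(|\zeta|\le1),\tag{11}$$

where $\phi_j$ is given by Lemma 7. By (4) and $\Delta\kappa_j=\Delta k_j+\rho a_j$, this solves (2) in each disc. By (8),

$$U_{T_j}+\lambda=\tau_j-4\beta_j\log|\zeta|-2\log(1+e^{-2\beta_jt}).$$

So (9) with $E=0$ says exactly that $w$ solves (2) outside the discs and that the Cauchy data match. Hence $w$ solves (2) on $M$. Continuity in $(\lambda,\xi)$ follows from the construction.

The function $w+\lambda$ is bounded outside the discs. Inside them it lies between $-C$ and $C-4\beta_j\log|\zeta|$, with maximum $2\lambda+O(1)$. So $u=w-\int_Mw$ satisfies $\|u\|_\infty=2\lambda+O(1)$.

The mass of $he^wdA$ outside the discs is $O(e^{-\lambda})$. In the $j$-th disc this measure is $Qe^{\kappa_j+\phi_j}dt\,d\theta$. The exponent is bounded and tends to $0$ for each fixed $t$, and $\int Q\,dt\,d\theta=8\pi\beta_j$. Dominated convergence gives blow-up at $\mathbf q$.

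### 4.3 Proof of (d)

We use two known facts.

**Profile estimate** ([BM, Li] for regular points and [BT1, BCLT, BT2] for singular points; see also [BYZ, §2]). Along a sequence blowing up at $\mathbf q$, the oscillation of $w$ is bounded on compact subsets of $M\setminus\{q_1,\dots,q_m\}$. There are $\xi_j\to0$, with $\xi_j=0$ for $j\notin J$, and $T_j\to\infty$, such that

$$|w(z)-U_{T_j}(z-\xi_j)|\le C\qquad(|z|\le4).\tag{12}$$

**Classification** ([ChLi, PT]). For our values of $\beta$, every solution of $\Delta V+|y|^{2\beta-2}e^V=0$ on $\mathbb R^2$ with finite mass has the form $U_T(y-a)$, with $a=0$ if $\beta\ne1$.

Arguing by contradiction, it suffices to show that every blow-up sequence is eventually of the form $S(\lambda,\xi)$, with $\lambda\to\infty$ and $\xi\to0$. We omit the sequence index.

*Step 1: normalization.* For $j\in J$, replace $\xi_j$ by a maximum point of $w+k_j$ in $\{|z|\le4\}$. For all $j$, adjust $T_j$ so that

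$$v(\zeta)=(w+k_j)(\xi_j+\zeta)-U_{T_j}(\zeta)$$

vanishes at $0$. By (12), this moves $\xi_j$ by $O(e^{-T_j})$ and $T_j$ by $O(1)$, so (12) persists. Thus $v$ is bounded and $v(0)=0$. If $j\in J$, then also $\nabla v(0)=0$.

Write $T=T_j$. In the variable $y=e^T\zeta$, subsequences of $U_0+v$ converge locally uniformly to entire solutions of finite mass. The convergence is in $C^1_{\rm loc}$ if $j\in J$. By the classification and the normalization, every limit is $U_0$.

On the cylinder $\{t\le T+1\}$ we have

$$v_{tt}+v_{\theta\theta}=-Q(e^v-1)+|\zeta|^2(\Delta k_j+\rho a_j)(\xi_j+\zeta).$$

Interior estimates bound $v$ in $C^3(\{t\le T\})$. Hence $v$ and $v_t$ are uniformly bounded in $A$. Also, $v\to0$ in $A$ uniformly on each half-line $t\le t_0$.

*Step 2: choice of $b_j$.* For a high mode $\nu=|n|$, put

$$m_n=-\frac{(y_\nu^-)'(T)}{y_\nu^-(T)}=\nu-\frac{\vartheta'(T)}{\nu+\vartheta(T)}.$$

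For large $T$, this lies in $[0,\nu]$. Define $b_j$ by

$$(\nu+m_n)(b_j)_n=(\partial_t+m_n)\big(v-[k_j+\rho\psi_j]_\xi\big)_n\Big|_{t=T}.$$

Then $b_j$ is real and bounded in $A$, so $\kappa_j$ in (8) is bounded in $\mathcal K$. The function $\tilde\phi=v-\kappa_j$ is bounded and solves $L\tilde\phi=-Q\mathsf N(\tilde\phi)$. It satisfies two conditions:

- for high modes, $(\partial_t+m_n)\tilde\phi_n(T)=0$;
- for low modes, $\tilde\phi_n=o(e^{|n|t})$ as $t\to-\infty$.

The function $\mathcal G\mathsf N(\tilde\phi)$ satisfies the same conditions.

A bounded solution of $L\phi=0$ satisfying these conditions vanishes. Indeed, a bounded high mode is a multiple of $y_\nu^+$, and $y_\nu^+$ violates the condition at $T$ because the Wronskian is nonzero. For a low mode, no nonzero combination of $y_1,y_2$ is $o(e^{|n|t})$. Therefore $\tilde\phi$ solves (7).

*Step 3: identification of $\tilde\phi$.* Let $\phi$ be the solution from Lemma 7, in case (S). Then

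$$|\mathsf N(\tilde\phi)-\mathsf N(\phi)|\le C\big(|\kappa_j|+|\phi|+|\tilde\phi|\big)\,|\tilde\phi-\phi|.$$

The factor in parentheses is bounded and tends to $0$ uniformly on each half-line $t\le t_0$. So its $\|\cdot\|_{\sigma/2}$ norm tends to $0$. Lemma 6 gives $\|\tilde\phi-\phi\|_\sigma\le o(1)\|\tilde\phi-\phi\|_\sigma$. Hence eventually $\tilde\phi=\phi$, and (11) holds.

*Step 4: the outer region.* Define $\lambda$ and $\tau_j$ by (8) and $\tau_1=0$. Then $\lambda\to\infty$. By (12), $w=-2\beta_jT_j+O(1)$ on the $j$-th circle $|z|=2$. The oscillation bound shows that the $\tau_j$ are bounded, and that $w+\lambda$ is bounded outside the discs $\{|z|<\frac12\}$. Elliptic estimates then bound $W=w\circ\Psi_\xi+\lambda$ in $X$.

We have obtained a bounded sequence of solutions of (9) with $E=0$. Property (U) completes the proof. ∎

## 5. Proofs of Theorems 1 and 2

### Proof of Theorem 1

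We use case (A). Shrink $B$ so that Proposition 9 holds on a neighbourhood of $\overline B$, and so that $0$ is the only zero of $F=\nabla f$ in $\overline B$. This is possible since $\mu<\infty$. Put $n=2|J|$.

*Step 1: the Taylor coefficients of $E(\lambda,\cdot)$ and $\varrho(\lambda,\cdot)$ at $0$ are Dulac.* By Proposition 9(b), every iterated difference quotient at $0$ with step $e^{-N\lambda}$ is Dulac. It differs from the corresponding derivative by $O(e^{-N\lambda})$, because all derivatives are bounded. Apply (D1).

*Step 2: an algebraic equation for $\varrho$.* For large $\lambda_0$, the map $E(\lambda,\cdot)$ has exactly $\mu$ complex zeros $\xi^1,\dots,\xi^\mu$ in $B$, counted with multiplicity. We claim that

$$P(\lambda,y)=\prod_{i=1}^\mu\big(y-\varrho(\lambda,\xi^i)\big)\quad\text{belongs to }\mathcal A[y].\tag{13}$$

If $J=\emptyset$, this says $\varrho\in\mathcal A$, which is Proposition 9(a) and (b). Otherwise, in this step let $E_i$ and $F_i$ denote scalar components. Let $\Gamma=\{\xi\in B:|F_i(\xi)|=\epsilon_i,\ 1\le i\le n\}$, for small generic $\epsilon_i>0$. We use two standard facts about residues ([GH, Ch. 5], [AY]).

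- If $E$ is uniformly close to $F$ and $\varphi$ is holomorphic, then
$$\sum_i\varphi(\xi^i)=\frac1{(2\pi\mathrm i)^n}\int_\Gamma\frac{\varphi\,\det(D_\xi E)\,d\xi}{E_1\cdots E_n}.$$
- The functional $\varphi\mapsto\int_\Gamma\varphi\,d\xi\big/\prod_iF_i^{\nu_i+1}$ vanishes on the local ideal $(F_1^{\nu_1+1},\dots,F_n^{\nu_n+1})$. This ideal contains a power of the maximal ideal. So the functional depends on only finitely many Taylor coefficients of $\varphi$ at $0$.

By the first fact, the power sums $\pi_k(\lambda)=\sum_i\varrho(\lambda,\xi^i)^k$ are bounded and holomorphic on $\Omega$. By conjugation symmetry they are real for real $\lambda$.

On $\Gamma$, expand $1/E_i=\sum_{l\ge0}(F_i-E_i)^l/F_i^{l+1}$. Since $F-E=O(e^{-\delta\lambda})$, finitely many terms determine $\pi_k$ up to $O(e^{-N\lambda})$. By the second fact, each term is a fixed polynomial in finitely many Taylor coefficients of $E$ and $\varrho$. By Step 1, $\pi_k$ is Dulac. Thus $\pi_k\in\mathcal A$, and Newton's identities give (13).

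*Step 3: the real roots of $P$ do not oscillate.* By Lemma 5, $\mathcal A$ is an integral domain. Its fraction field $\mathbb F$ is a field of germs, closed under differentiation, whose nonzero elements have no large real zeros. By Bézout's identity, two coprime polynomials in $\mathbb F[y]$ have no common root for large $\lambda$.

Factor $P=\prod P_k^{m_k}$ into distinct monic irreducible polynomials over $\mathbb F$. For large $\lambda$, the $P_k$ have simple roots and no roots in common. So, on some interval $(\lambda_1,\infty)$, the real roots of $P$ are smooth functions $Y_1<\dots<Y_r$. They have constant multiplicities $\mu_i$, with $\sum\mu_i\le\mu$. By (13), each $Y_i$ tends to $\rho_*$.

If $Y_i$ is a root of $P_k$, then $Y_i'=-\partial_\lambda P_k/\partial_yP_k$. Since $P_k$ is monic, $\partial_\lambda P_k$ has smaller degree in $y$. It is therefore either zero or coprime to $P_k$. After increasing $\lambda_1$, each $Y_i$ is either identically $\rho_*$ or strictly monotone.

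*Step 4: counting.* Choose $\eta$ by Proposition 9(d). An element of $\mathcal U_\eta$ with parameter $\rho^-$ or $\rho^+$ equals $S(\lambda,\xi)$, where $\lambda>\lambda_1$ and $\varrho(\lambda,\xi)=Y_i(\lambda)\in\{\rho^-,\rho^+\}$ for some $i$.

This $Y_i$ is strictly monotone with limit $\rho_*$. So it takes a value in $\{\rho^-,\rho^+\}$ for at most one $\lambda$. For that $\lambda$, (13) shows that at most $\mu_i$ zeros $\xi$ satisfy $\varrho(\lambda,\xi)=Y_i(\lambda)$. The total is at most $\sum\mu_i\le\mu$. ∎

### Proof of Theorem 2

Since $\mathbf q$ is nondegenerate, near $\xi=0$ the equation $E=0$ is equivalent to

$$\xi=(\nabla f)^{-1}\big(\nabla f(\xi)-E(\lambda,\xi)\big).$$

(If $J=\emptyset$, there is nothing to solve.) The right side is a contraction with constant $O(e^{-\delta\lambda})$ on a small ball. So there is a unique solution $\xi(\lambda)$ there. It tends to $0$ and has bounded derivatives.

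By Proposition 9(b) and (D2), the iterates starting from $0$ are Dulac. By (D1), so is $\xi(\lambda)$. Hence $\rho(\lambda)=\varrho(\lambda,\xi(\lambda))$ is Dulac, tends to $\rho_*$, and has bounded second derivative. By Proposition 9(c) and (d), the curve $S(\lambda,\xi(\lambda))$ has the stated properties.

Suppose $\rho-\rho_*$ is not flat. Then (D3) and (D4) give

$$\rho-\rho_*\sim c\lambda^le^{-\gamma\lambda},\qquad\rho'\sim-\gamma c\lambda^le^{-\gamma\lambda},$$

with $c\ne0$ and $\gamma>0$. So $\rho$ is eventually strictly monotone, and Proposition 9(d) gives $\mathcal N_\eta\le1$ for small $\eta$.

For analytic data, (13) with $\mu=1$ says that $\rho\in\mathcal A$. If $\rho-\rho_*$ is flat, it vanishes by Lemma 5. ∎

## 6. Proof of Theorem 3

### Part (a)

Let $M$ be the hexagonal flat torus of area $1$, so that $\wp'^2=4\wp^3-g_3$. Let $\pm q$ be the zeros of $\wp$, and put $c=\wp'(q)\ne0$. Consider

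$$\varphi=\Big(\frac{\wp'-c}{\wp'+c}\Big)^{1/3},\qquad\text{for which}\qquad\frac{\varphi'}{\varphi}=\frac c\wp.$$

This function is locally meromorphic, and is defined up to cube roots of unity. It has a simple zero at $q$ and a simple pole at $-q$. Its derivative vanishes only at $0$, to second order. Hence, for $t>0$,

$$V_t=\log\frac{8t^2|\varphi'|^2}{(1+t^2|\varphi|^2)^2}$$

is well defined and solves $\Delta V_t+e^{V_t}=8\pi\delta_0$.

Thus $w_t=V_t+8\pi G(\cdot,0)$ solves (2) with $h=e^{-8\pi G(\cdot,0)}$ and $\rho=8\pi$. As $t\to\infty$, $e^{V_t}\to0$ locally uniformly away from $q$. So these solutions blow up at $q$.

Here $f=-8\pi G(\cdot,0)+\text{const}$. Rotation by $2\pi/3$ preserves $f$. It permutes $\{q,-q\}$ and has order three, so it fixes $q$. Therefore $\nabla f(q)=0$, and $D^2f(q)$ is a multiple of the identity. Its trace is $-8\pi$, so $q$ is nondegenerate.

### Symmetric solutions on the sphere

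Let $g=|dz|^2/(\pi(1+|z|^2)^2)$ and $x=|z|^2$. Call $K\in C^\infty[0,1]$ a *weight* if $K>0$, $K=(1+x)^2$ on $[\frac12,1]$, and $K-1$ vanishes to infinite order at $0$. Put

$$h=\frac{8\pi K(x)}{(1+x)^2}\qquad(|z|\le1),$$

and extend $h$ by the reflection $z\mapsto1/\bar z$. Then $h$ is smooth and positive.

Let $\mathbf q=(0,\infty)$. Up to a constant, $G$ is $-\frac1{2\pi}$ times the logarithm of the chordal distance. In the coordinates $z_1=z$ near $0$ and $z_2=1/z$ near $\infty$, we obtain, up to a constant,

$$f=-4\log|1-z_1z_2|+\log K(|z_1|^2)+\log K(|z_2|^2).$$

The quadratic part is $4\operatorname{Re}(z_1z_2)$. So $\mathbf q$ is a nondegenerate critical point for every weight.

Write $\rho=16\pi+4\pi\omega$. For $\epsilon>0$, let $v\in C^1[0,1]$ solve

$$(xv')'+2K(x)(1+x)^\omega e^v=0,\qquad v(0)=-\log\epsilon.$$

The solution is decreasing, exists on $[0,1]$, and depends continuously on $\epsilon$, $\omega$ and $K\in C^0$. The function $w=v+\frac\rho{4\pi}\log(1+x)$ solves (2) on the hemisphere. Its even extension solves (2) on the sphere exactly when

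$$F_K(\epsilon,\omega):=-v'(1)-2-\omega/2=0.$$

As $\epsilon\to0$, uniformly for bounded $\omega$,

$$v(\epsilon X)+\log\epsilon\to-2\log(1+X)\quad\text{in }C^1_{\rm loc}[0,\infty).\tag{14}$$

So mass at least $8\pi-o(1)$ concentrates at each pole, while the total mass is $\rho$. Consequently, for each $\eta$, zeros of $F_K$ with $\epsilon$ and $|\omega|$ small give distinct elements of $\mathcal U_\eta$.

**Lemma 10.** *Let $K$ be a weight equal to $1$ near $0$. Then $F_K(\epsilon,0)$ extends holomorphically to $\epsilon=0$ and vanishes there. Suppose $F_K(\epsilon,0)=O(\epsilon^n)$ with $n\ge1$. Then there are weights $\tilde K$, equal to $1$ near $0$ and arbitrarily close to $K$ in $C^{n-1}$, such that*

$$F_{\tilde K}(\epsilon,0)=(-\epsilon)^{n+1}+O(\epsilon^{n+2}).$$

*Proof.* Choose an $(n+1)$-dimensional real space $\mathcal V\subset C_c^\infty(1,2)$ on which the functionals $\int\varphi(X)X^{-i-1}dX$, $1\le i\le n+1$, are independent. For small $\delta>0$ and small $\varphi\in\mathcal V$, put $\tilde K=K+\varphi(\cdot/\delta)$.

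On $[0,\delta]$, the solution with $\omega=0$ is $e^v=\epsilon/(\epsilon+x)^2$. Set $\epsilon=\delta\zeta$, $x=\delta e^s$ and $v=\log\epsilon-2\log x+y(s)$. For $s\ge0$ the equation becomes

$$y(s)=-2\log(1+\zeta)+\frac{2\zeta s}{1+\zeta}-2\zeta\int_0^s(s-s')K_{\delta,\varphi}(s')e^{y(s')-s'}ds'.$$

Here $K_{\delta,\varphi}(s)=\tilde K(\delta e^s)$, extended by $0$ for $s>\log(1/\delta)$. We also put $K_{0,\varphi}(s)=1+\varphi(e^s)$.

For complex $(\zeta,\varphi)$ in a small ball independent of $\delta$, the right side is a contraction on $\{|y(s)|\le(1+s)/2\}$ in the norm $\sup|y|/(1+s)$. So $\mathcal F_\delta(\zeta,\varphi)=-y'(\infty)$ is holomorphic and vanishes at $\zeta=0$. For $\delta>0$ it extends $F_{\tilde K}(\delta\zeta,0)$. Taking $\varphi=0$ proves the first assertion.

Since $\int_0^\infty|K_{\delta,\varphi}-K_{0,\varphi}|e^{-s/2}ds\to0$, we have $\mathcal F_\delta\to\mathcal F_0$ uniformly as $\delta\to0$.

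For $\delta=0$, the quantity $(y'-1)^2+4\zeta K_{0,\varphi}e^{y-s}$ equals $1$ at $s=0$. Its derivative is $4\zeta K_{0,\varphi}'e^{y-s}$. With $X=e^s$, this gives

$$(1+\mathcal F_0)^2-1=4\int_1^2\varphi'(X)\,\frac{\zeta e^y}{X}\,dX.$$

Thus $\mathcal F_0(\zeta,0)=0$, and

$$D_\varphi\mathcal F_0(\zeta,0)\varphi=2\int\varphi'(X)\frac{\zeta X}{(\zeta+X)^2}\,dX=2\sum_{i\ge1}(-1)^{i-1}i^2\zeta^i\int\varphi(X)X^{-i-1}dX.$$

Let $C_\delta(\varphi)\in\mathbb R^{n+1}$ list the coefficients of $\zeta,\dots,\zeta^{n+1}$ in $\mathcal F_\delta(\zeta,\varphi)$. By the choice of $\mathcal V$, $DC_0(0)$ is invertible. By Cauchy's estimates, $C_\delta\to C_0$ in $C^2$ near $0$. The hypothesis on $K$ gives $C_\delta(0)=O(\delta^n)$.

The inverse function theorem now gives $\varphi_\delta=O(\delta^n)$ with $C_\delta(\varphi_\delta)=(0,\dots,0,(-\delta)^{n+1})$. This is the required expansion, and $\|\varphi_\delta(\cdot/\delta)\|_{C^{n-1}}=O(\delta)$. ∎

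### Part (b)

Start with any weight $K_1$ equal to $1$ near $0$. Lemma 10 gives successive weights $K_n$, $n\ge2$, with

$$F_{K_n}(\epsilon,0)=(-\epsilon)^n+O(\epsilon^{n+1}).$$

After constructing $K_n$, choose $\epsilon_n$ with $(-1)^nF_{K_n}(\epsilon_n,0)>0$, in such a way that $\epsilon_n\downarrow0$. Each of these inequalities is open in the $C^0$ topology of the weight. Take the norms $\|K_{n+1}-K_n\|_{C^{n-1}}$ so small that $K_n$ converges in $C^\infty$ to a weight $K$ with

$$(-1)^nF_K(\epsilon_n,0)>0\qquad\text{for all }n\ge2.$$

Fix $\eta>0$ and an integer $k$, and take $n$ large. For all small $|\omega|$, the numbers $F_K(\epsilon_n,\omega),\dots,F_K(\epsilon_{n+k},\omega)$ alternate in sign. So $F_K(\cdot,\omega)$ has at least $k$ zeros in $(0,\epsilon_n)$. Therefore $\mathcal N_\eta(16\pi+4\pi\omega)\ge k$, which proves (b).

### Part (c)

Take $K=K_2$. Since $K=1$ near $0$, the data are analytic near both poles.

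In [BJLY], $\ell(\mathbf q)$ is a linear combination of the values of $\Delta_g\log h+8\pi m-2K_g$ at the $q_j$, where $K_g$ is the Gauss curvature. Here each value is $-8\pi+16\pi-8\pi=0$.

Their $D(\mathbf q)$ is a multiple of the finite part of $\int_Mhe^{8\pi\sum_jG(\cdot,q_j)}$. Here it is a multiple of

$$\lim_{r\to0}\Big(\int_r^1K(x)x^{-2}dx-\frac1r\Big).$$

By the integral equation in Lemma 10, this limit equals $\frac12\partial_\epsilon F_K(0,0)=0$.

It remains to exclude alternative 2. Fix a large $R$. By (14), for small $\epsilon$ the increasing function $-xv'$ exceeds $3/2$ for $x\ge R\epsilon$. Hence $\int_{R\epsilon}^1e^v\le2R\epsilon\,e^{v(R\epsilon)}=O(1/R)$. Letting $\epsilon\to0$ and then $R\to\infty$ gives $-v'(1)\to2$. That is, $F_K(\epsilon,\omega)\to-\omega/2$ as $\epsilon\to0$.

On the other hand, $F_K(\epsilon_0,0)>0$ for every small $\epsilon_0>0$. So for small $\omega>0$, the function $F_K(\cdot,\omega)$ has a zero in $(0,\epsilon_0)$. Thus every $\mathcal U_\eta$ contains solutions with $\rho>\rho_*$. For analytic data this excludes alternative 2. ∎
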